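# Directed random walks on the backbone of a near-critical 1+1-dimensional oriented percolation cluster: diverging variance and the exact range of the Brownian web limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coalescing directed random walks on the backbone of oriented site percolation in dimension $1+1$ as $p$ decreases to $p_c$. These are the ancestral lineages of a stationary discrete-time contact process close to extinction. We prove that the variance $\sigma^2(p)$ in the central limit theorem for one lineage diverges at least like a negative power of $p-p_c$. Up to constant factors, it is the squared correlation length divided by the correlation time. This answers, in dimension one, a question of Birkner, Černý, Depperschmidt and Gantert. We then show that the system of all lineages, observed on time scale $n$ with $p=p_n$, converges to the Brownian web if and only if $n$ is much larger than the correlation time.

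## 1. Introduction

The Brownian web [1, 11, 20] is a family of coalescing Brownian motions issued from all points of space-time. It describes the large-scale genealogy of one-dimensional populations with fixed local sizes, such as the voter model [18]. Birkner, Gantert and Steiber [6] showed that it also arises for a population whose local size fluctuates, the stationary discrete-time contact process. Its lineages are directed random walks on the backbone of an oriented percolation cluster. For each fixed $p>p_c$, the holes of the cluster affect the limit only through the variance $\sigma^2(p)$ of the central limit theorem in [4].

To apply such a theorem, one needs to know how large this variance is and after how many generations the limit becomes accurate. Both questions matter most near extinction, where the holes are arbitrarily large. The behaviour of $\sigma^2(p)$ as $p\downarrow p_c$ is posed as a problem in [4, Remark 1.2] and again in the survey [5, Section 2.2]. Later work on this walk, such as [3], keeps $p$ fixed.

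We answer both questions in dimension $1+1$. The holes average out exactly beyond the correlation time, and their lasting effect is to speed up the lineages by an unbounded factor. This contrasts with the undirected walk on an ordinary percolation cluster, whose diffusivity is expected to vanish at criticality (see [13] for high dimensions).

### 1.1. Set-up

Each site $(x,t)\in\mathbb Z^2$ is *open* with probability $p$, independently of the others. We write $\omega$ for the configuration and call $\mathbb Z\times\{t\}$ *level* $t$. A *path* moves up one level per step and changes its position by at most one. It is *open* if all its sites are open, and its first site is then *connected* to its last. The *backbone* $\mathcal C$ is the set of starting sites of infinite open paths. Let $\theta_p(n)$ be the probability that the origin is connected to level $n$, and let $\theta(p)=\lim_n\theta_p(n)$. The critical value is $p_c=\inf\{p:\theta(p)>0\}\in(0,1)$.

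Every site also carries an independent uniform permutation of its three successors. A walk at a site of $\mathcal C$ moves to the first successor that lies in $\mathcal C$. Thus, given $\omega$, it picks uniformly among such successors, and different walks are independent until they meet and coalesce. For $p>p_c$ and $z\in\mathbb Z^2$, let $\pi^z$ be the walk started from the nearest site of $\mathcal C$ at or to the left of $z$. We call $z$ its *label*. We write $\mathbb P=\mathbb P_p$ for the joint law, $P_\omega$ for the law given $\omega$, and $\widetilde{\mathbb P}=\mathbb P(\,\cdot\mid(0,0)\in\mathcal C)$.

Two quantities measure the distance from criticality. The first is the *correlation time*
$$L(p)=\min\{n:\theta_p(n)\le2\theta(p)\}.$$
For the second, call a path *active* if all its sites except possibly the first are open. Let $r_n$ be the rightmost position on level $n$ reached by an active path from $(-\infty,0]\times\{0\}$. This is the right edge of the contact process. The *correlation length* is $\operatorname{Var}_{p_c}(r_{L(p)})^{1/2}$.

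### 1.2. Main results

Let $\mathcal H$ be the space of compact sets of paths with the Hausdorff metric, as in [11] or [6, Section 1.2]. The Brownian web is the closure of a family of coalescing standard Brownian motions started from a countable dense subset of $\mathbb R^2$. Let $\Gamma\in\mathcal H$ be the closure of the set of linearly interpolated walks. Write $\Gamma_{b,n}$ for its image under $(x,t)\mapsto(x/b,t/n)$.

**Theorem 1.0** ([4, 6]). *Fix $p>p_c$. There is $\sigma(p)\in(0,\infty)$ such that, under $\widetilde{\mathbb P}$, $\pi^{(0,0)}_n/\sqrt n$ is asymptotically normal with variance $\sigma^2(p)$. Moreover, $\Gamma_{\sigma(p)\sqrt n,n}$ converges in distribution to the Brownian web.*

We prove the following two theorems.

**Theorem 1.1.** *There are $p_0>p_c$ and $c,C,\varepsilon>0$ such that for $p_c<p\le p_0$,*
$$c\,\frac{\operatorname{Var}_{p_c}(r_{L(p)})}{L(p)}\le\sigma^2(p)\le C\,\frac{\operatorname{Var}_{p_c}(r_{L(p)})}{L(p)}\qquad\text{and}\qquad\sigma^2(p)\ge c\,(p-p_c)^{-\varepsilon}.$$

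**Theorem 1.2.** *Let $p_n\in(p_c,p_0]$ be any sequence.*

(a) *If $n/L(p_n)\to\infty$, then $\Gamma_{\sigma(p_n)\sqrt n,n}$ under $\mathbb P_{p_n}$ converges in distribution to the Brownian web.*

(b) *Otherwise there is no sequence $(b_n)$ for which $\Gamma_{b_n,n}$ under $\mathbb P_{p_n}$ converges to the Brownian web.*

**Remark 1.3.**

1. In the language of critical exponents, Theorem 1.1 says that $\sigma^2(p)$ diverges with exponent $2\nu_\perp-\nu_\parallel$, and that this exponent is positive. Its numerical value is about $0.46$ [14]. We do not assume that the exponents exist.

2. The estimates in [4, 6] have constants that depend on $p$ in an uncontrolled way. We replace them by estimates that are uniform in units of the correlation length and time, in the spirit of Kesten [15].

3. The crossing estimates we need are due to Duminil-Copin, Tassion and Teixeira [8] for critical bond percolation. The Appendix adapts their proof to the present model and to $p>p_c$. The lower bounds on the critical width in [8] and in Durrett, Schonmann and Tanaka [10] do not exceed the diffusive order, so they cannot give divergence. Section 2.3 supplies the required estimate.

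4. The regeneration times are those of [4], which build on [16, 17]. For rightmost paths at fixed $p$, a Brownian web limit was proved by Sarkar and Sun [19]. Those paths cannot cross, whereas the walks considered here can.

The proofs are in Section 2, and Section 3 lists some open questions.

## 2. Proofs

**Remark 2.1.** Constants $c,C>0$ may change from line to line. They do not depend on $p\in[p_c,p_0]$, where $p_0<1$ is close enough to $p_c$, and subscripts show further dependence. We write $f\asymp g$ for $cg\le f\le Cg$, and we round lengths to integers without comment. We use the Harris and BK inequalities [12] and the invariance of open paths under reflections of both axes.

### 2.1. Preliminaries

The *duration* of a path is its number of steps. Its *width* is the difference between its extreme positions. Paths may cross without sharing a site, but they can then be recombined:
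$$\beta(k)\le\beta'(k),\ \ \beta(k+1)\ge\beta'(k+1)\ \Longrightarrow\ |\beta(k)-\beta'(k+1)|\le1,\ \ |\beta'(k)-\beta(k+1)|\le1.\tag{2.1}$$
We call this *switching*. In particular, the pointwise maximum and minimum of open paths are open paths.

Let $H_p(m,t)$ be the probability that an open path inside $[0,m]\times[0,t]$ leads from the left side to the right side. Let $V_p(m,t)$ be the probability that one leads from the bottom to the top. We use the following fact.

$(*)$ If a box is crossed horizontally in both directions, then the first site of any vertical crossing $\beta$ is connected to the last site of any vertical crossing $\beta'$.

Indeed, if switching is impossible then, say, $\beta<\beta'$ throughout. With a left-right crossing $\chi$, we pass from $\beta$ to $\beta'$ along $\max(\beta,\min(\chi,\beta'))$. Similarly, horizontal crossings in consecutive time slabs are joined by a vertical crossing of their common columns. By Harris' inequality,
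$$\begin{aligned}V(m,t+s)&\ge V(m,t)\,V(m,t'+s)\,H(m,t')^2&&(t\ge t'),\\ H(m'+d,t+t')&\ge H(m',t)\,H(m+d,t')\,V(m,t+t')&&(m'\ge m).\end{aligned}\tag{2.2}$$
Put $h_p(m,t)=\min\{H_p(3m,t),V_p(m,3t)\}$. Iterating (2.2) gives
$$\min\{V(m,kt),\,H((2k+1)m,kt)\}\ge h(m,t)^{C_k}.\tag{2.3}$$

A path is $(m,t)$-*long* if it has width at least $m$ or duration at least $t$. Let $e_p(m,t)$ be the probability that $[0,2m]\times[0,2t]$ contains a long open path. A minimal long piece of a path fits into a translate of this box by multiples of $(m,t)$. So if $e_p(m,t)\le1-c$, a box of size $Km\times Kt$ contains no long open path with probability at least $c_K$.

**Ladders.** Let $\Lambda(m,t)$ be the event that

- $[-2m,-m]\times[0,36t]$ and $[m,2m]\times[0,36t]$ have vertical crossings, called *rails*, and
- the boxes $[-2m,2m]\times[2it,2(i+1)t]$, $i=1,2,3$, are crossed horizontally in both directions.

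Its probability is at least $h(m,t)^C$. On $\Lambda(m,t)$ the following hold.

(L1) A site of $[-m,m]\times[0,2t]$ that is connected to level $4t$ or to $\{|x|=2m\}$ is connected to both rails at time $6t$.

(L2) The endpoint of an open path from $[-m,m]\times\{6t\}$ of duration at least $2t$ can be reached from a rail at time $6t$.

For both, we switch if the path fails to stay strictly between the rails, and use $(*)$ otherwise.

Let $\Lambda^*(m,t)=\bigcap_{i\ge0}\Lambda(3^im,9^it)$. By induction on $i$, on $\Lambda^*(m,t)$ every site as in (L1) belongs to $\mathcal C$. So do the sites of the first two rails up to time $18t$.

Using two disjoint boxes in each direction, (2.3) gives $1-h(3m,9t)\le C(1-h(m,t))^2$. Hence there is $\eta_0>0$ such that $h_p(m,t)\ge1-2\eta_0$ implies
$$\mathbb P_p\big(\Lambda^*(3^jm,9^jt)\big)\ge1-2^{-2^j}\qquad(j\ge0),\tag{2.4}$$
and in particular $\theta(p)>0$. By continuity in $p$, we have $h_{p_c}(m,t)\le1-2\eta_0$ for all $m,t\ge1$.

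Let $\ell=\ell(p)$ be the smallest $t$ for which $h_p(m,t)\ge1-\eta_0$ for some $m\ge1$, and let $a=a(p)$ be such an $m$. These will be our units of time and space. Necessarily $3a\le\ell$, so the boxes involved have at most $C\ell^2$ sites. Comparison with $p_c$ gives
$$\ell(p)\ge c\,(p-p_c)^{-1/2},\qquad\ell(p_c)=\infty.\tag{2.5}$$

### 2.2. Estimates up to the correlation time

The next lemma is proved in the Appendix.

**Lemma 2.2.** *There is $t_0$ such that, for $p\in[p_c,p_0]$ and $t_0\le t<\ell(p)$, some integer $w_p(t)\ge1$ satisfies $h_p(w_p(t),t)\ge c$ and $e_p(w_p(t),t)\le1-c$.*

Put $w(t)=w_{p_c}(t)$ for $t\ge t_0$, and $w(t)=1$ for $t<t_0$.

**Lemma 2.3.** *There is $\kappa\in(0,1)$ such that the following hold for every $K\ge1$.*

(i) *$c(t/s)^\kappa\le w(t)/w(s)\le C(t/s)^{1-\kappa}$ for $1\le s\le t$.*

(ii) *For $t\ge t_K$, both $H_p(Kw(t),t/K)$ and $V_p(w(t)/K,Kt)$ are at least $c_K$.*

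(iii) *For $t\le K\ell(p)$, with $\mathbb P_p$-probability at least $c_K$ the box $[0,Kw(t)]\times[0,Kt]$ contains no $(w(t)/K,t/K)$-long open path.*

(iv) *$\mathbb E_{p_c}r_t^2\asymp\operatorname{Var}_{p_c}(r_t)\asymp w(t)^2$.*

*Proof.* Let $t_0\le s<\ell(p)$. Cutting into disjoint boxes gives
$$H_p(Kw_p(s),Ms)\le Ce^{-c_MK},\qquad V_p(Kw_p(s),Ms)\le Ce^{-c_KM}.$$
On the other hand, $h_p(w(t),t)\ge h_{p_c}(w(t),t)\ge c$ for $t\ge t_0$. Therefore
$$w(t)\le C_Mw_p(s)\ \text{ if }t\le Ms,\qquad w(t)\ge Kw_p(s)\ \text{ if }t\ge M_Ks.\tag{2.6}$$
At $p=p_c$ this gives the lower bound in (i), and $w(s)\asymp w(t)$ for comparable $s,t$. Applying (2.6) with $s=\lfloor t/M\rfloor$ and $M$ large gives (iii). For bounded $t$ one simply closes all sites.

Now let $p=p_c$ and let $t$ be large. The event $r_t\ge y$ requires a horizontal crossing of $[1,y]\times[0,t]$, while $r_t<-y$ excludes vertical crossings of $[-y,0]\times[0,t]$. So $r_t/w(t)$ has uniform exponential tails. Two vertical crossings joined by a horizontal one give $\mathbb P(r_t\ge w(t))\ge c$. With $w'=w(t-1)$, the absence of $(w',t-1)$-long open paths in $[-2w',2w']\times[1,t]$ forces $r_t<-w'$. Hence $\mathbb P(r_t\le-cw(t))\ge c$, and (iv) follows.

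Restarting from a full half-line gives $r_{2t}\le r_t+r_t'$ with an independent copy $r_t'$. With probability at least $c$ we have $r_t\le-cw(t)$ and $r'_t\ge w(t)$. Thus
$$\mathbb Er_{2t}^+\le2\,\mathbb Er_t^+-cw(t)\le(2-c)\,\mathbb Er_t^+ .$$
Since $\mathbb Er_t^+\asymp w(t)$, this proves the upper bound in (i). Finally, (ii) follows from (i) and (2.3) at the scale $\lfloor t/M\rfloor$, with $M$ large and, for the horizontal crossing, $k=\lfloor M/K\rfloor$. ∎

Let $R_t$ be the largest $y$ such that $[0,y]\times[0,t]$ is crossed from left to right, with $R_t=0$ if there is none. By (iii) and disjoint boxes,
$$\mathbb P_p(R_t\ge\lambda w(t))\le C_Ke^{-c_K\lambda}\qquad(t\le K\ell).\tag{2.7}$$
For $s<t$, looking at crossings from the column $R_s+1$ after time $s$ gives
$$R_t\le R_s+1+R',\tag{2.8}$$
where $R'$ is independent of the levels up to $s$ and distributed as $R_{t-s-1}$.

Let $\alpha(s,t)$ be the probability that $[-w(s),w(s)]\times\{0\}$ is connected to level $t$, and let $Q_s=[-2w(s),2w(s)]\times[0,4s]$. For a set $F$ of one or two sites on level $0$, define:

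- $\theta_F(t)$, the probability that each site of $F$ is connected to level $t$;
- $\theta'_F(s)$, the probability that each $z\in F$ is connected inside $z+Q_s$ to the top or a side of this box;
- $\theta_F=\mathbb P(F\subset\mathcal C)$ and $\mathbb P_F=\mathbb P(\,\cdot\mid F\subset\mathcal C)$.

Placing a ladder $\Lambda(w(s),s)$ at each site of $F$, we get from (L1), (L2) and Harris' inequality
$$\theta_F(t)\ge c\,\theta_F'(s)\,\alpha(s,t)^{|F|}\qquad(s\ge t_0,\ t\ge2s).\tag{2.9}$$

**Lemma 2.4.**

(a) *$\alpha(s,t)\ge c(s/t)^{(1-\kappa)/2}$ for $s\le t$.*

(b) *For $s\le t\le K\ell$, there is an event of probability at least $1-C_K(s/t)^{c_K}$, depending only on sites outside $Q_s$, on which $Q_s$ is not connected to level $t$.*

(c) *For $p>p_c$ we have $\ell<\infty$, $a\asymp w(\ell)$ and $L(p)\asymp\ell$.*

*Proof.* (a) At times $t$ and $t+1$, a vertical crossing of $[0,w(t)]\times[0,2t+1]$ lies in one of $Cw(t)/w(s)$ intervals of length $2w(s)$. Its two halves use disjoint levels. So $c\le C\alpha(s,t)^2w(t)/w(s)$, and Lemma 2.3(i) applies.

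(b) For $s_j=M^js$, $j\ge1$, consider the half-annuli
$$\big([-4w(s_j),4w(s_j)]\times[0,8s_j]\big)\setminus\big([-3w(s_j),3w(s_j)]\times[0,5s_j]\big).$$
If $M$ is large, they are disjoint and avoid $Q_s$. By Lemma 2.3(iii), each one below level $t$ blocks all paths with probability at least $c_K$.

(c) If $\ell=\infty$, then (b) gives $\theta(p)=0$. The bounds $H_p(3a,\ell)\ge\frac12$ and $V_p(a,3\ell)\ge\frac12$, together with (2.7) and (b), give $a\asymp w(\ell)$. By (2.4) and Harris' inequality, $\theta(p)\ge\frac12\theta_p(4\ell)$, so $L\le4\ell$. Conversely, (b) and (2.9) with $t=2s$ give $\theta(p)\le C(s/\ell)^c\theta_p(s)$ for $t_0\le s\le\ell$. Hence $L\ge c\ell$. ∎

From (2.7) and (2.8) we obtain, for $q,M\ge1$,
$$\|R_{M\ell}\|_q\le C_qMa.\tag{2.10}$$

Let $\mathcal C^M\supset\mathcal C$ be the set of starting sites of $(Ma,M\ell)$-long open paths. Whether $z\in\mathcal C^M$ depends only on the sites of $z+[-Ma,Ma]\times[0,M\ell]$.

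**Lemma 2.5.** *Let $p>p_c$ and $q,M\ge1$.*

(a) *Outside a decreasing event of probability at most $C_qM^{-q}$, the sets $\mathcal C^M$ and $\mathcal C$ agree on $[0,a]\times[0,\ell]$, and $\mathcal C$ meets $[-Ma,0]\times\{0\}$.*

(b) *We have $\theta_F(k)\le C(\ell/k)^{1-\kappa}\theta_F$ for $1\le k\le\ell$, and $\theta_F(k)-\theta_F\le C_q(\ell/k)^q\theta_F$ for $k\ge\ell$.*

(c) *Under $\mathbb P_F$, the largest displacement of an open path from $F$ within time $M\ell$ has $L^q$ norm at most $C_qMa$.*

*Proof.* (a) Use (2.4) for $\Lambda^*(3^ja,9^j\ell)$, with the largest $j$ such that $5\cdot9^j\le M$.

(b) Placing $\Lambda^*(a,\ell)$ at each site of $F$ gives $\theta_F\ge\frac14\theta_F(4\ell)$. The first bound now follows from (2.9) with $s=\lfloor k/4\rfloor$, $t=4\ell$, and Lemma 2.4(a). For $k<4t_0$ it follows from the case $k=4t_0$. The second bound follows from (a), Harris' inequality and $\theta_F(\ell)\le C\theta_F$.

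(c) Consider the boxes $z+[-2a,2a]\times[0,4\ell]$, $z\in F$. By the same ladders, the probability that each $z$ is connected to the top or a side of its box is at most $4\theta_F$. Hence $\mathbb P_F(G)\le4\mathbb P(G)$ for events $G$ depending only on sites outside the boxes. A displacement by $y$ in a given direction entails a horizontal crossing of a fixed strip of width $y/3-4a$ that avoids the boxes. Now apply (2.10). ∎

### 2.3. A lower bound on the critical width

**Proposition 2.6.** *There is $\varepsilon>0$ with $w(n)^2\ge cn^{1+\varepsilon}$ for all $n$.*

We start from Durrett's observation [9] that adding a particle next to a fully occupied half-line raises the expected edge by exactly one. At criticality the configuration behind the edge has gaps at many scales, and each gap increases this gain by a constant factor. Gaining a factor per annulus is familiar from strict inequalities between arm exponents, as in [2].

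*Proof.* Let $p=p_c$ and let $n$ be large.

*Step 1: reduction to the effect of one site.* Let $z_k=(r_{k-1}+1,k)$, and let $g_k$ be the expected increase of $r_n$ when $z_k$ is changed from closed to open. The variables $\omega(z_k)-p$ are martingale differences, and their covariance with $r_n$ is $p(1-p)g_k$. Bessel's inequality gives
$$\operatorname{Var}(r_n)\ge p(1-p)\sum_{k\le n}g_k^2 .$$
By Lemma 2.3(iv), it suffices to prove $g_k\ge cn^\varepsilon$ for $n/3\le k\le2n/3$.

Fix such a $k$, move $z_k$ to the origin and put $m=n-k$. For $A\subset\mathbb Z$, let $r^A$ be the rightmost position on level $m$ reached by an active path from $A\times\{0\}$, or $-\infty$ if there is none. Let $\xi$ be the set of negative positions on level $0$ reached from the original half-line, and let $\mathbb Z_-=\{-1,-2,\dots\}$. Then
$$g_k=\mathbb E\big(r^{\{0\}}-r^\xi\big)^+,\qquad\mathbb E\big(r^{\{0\}}-r^{\mathbb Z_-}\big)^+=\mathbb Er^{\mathbb Z_-\cup\{0\}}-\mathbb Er^{\mathbb Z_-}=1.\tag{2.11}$$

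Let $\gamma^-$ be the rightmost active path from the original half-line to level $-1$; it ends at $(-1,-1)$. Let $\gamma^+$ be the rightmost active path from the origin to level $m$, when one exists. The path $\gamma^-$ is independent of the shifted configuration on the levels $\ge0$. Since maxima of active paths are active, the values of $\gamma^\pm$ carry no information about the set $\mathcal L$ of sites strictly to their left. Conditionally on $\gamma^\pm$, these sites are therefore still i.i.d.

*Step 2: good scales.* Choose $M\ge4$ with $w(Mt)\ge4w(t)$ for all $t$. Put $J=\lfloor\log n/(3\log M)\rfloor$ and, for $J<j\le2J$,
$$t_j=M^j\in[n^{1/3},n^{2/3}],\qquad b_j=Kw(t_j),$$
with $K$ to be chosen. Call $j$ *good for $\gamma^+$* if $\gamma^+\le b_j$ on $[0,3t_j]$. Call it *good for $\gamma^-$* if $\gamma^-\ge-b_j$ on $[-t_j,-1]$. Each path is *tame* if at most $J/4$ scales fail to be good for it.

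By (2.7) and (2.8), $R_{3t_j}\le\sum_{J<i\le j}X_iw(t_i)$ with independent $X_i\ge0$ satisfying $\mathbb Ee^{cX_i}\le C$. Hence $\sum_jR_{3t_j}/w(t_j)\le\frac43\sum_jX_j$. The probability that $R_{3t_j}\ge(K-1)w(t_j)$ for more than $J/4$ scales is thus at most $C^Je^{-cKJ}$. Fix $K$ so that this is at most $n^{-10}$.

Then $\gamma^+$ exists and fails to be tame with probability at most $n^{-10}$. For $\gamma^-$ we use the rotated event and a union bound over its endpoint, which in the original coordinates lies in $[-n^2,n]$ with probability tending to one. Using Cauchy–Schwarz in (2.11), we get
$$\mathbb P(\gamma^-\text{ tame})\ge\tfrac12,\qquad\mathbb E\big[(r^{\{0\}}-r^{\mathbb Z_-})^+;\ \gamma^+\text{ tame}\big]\ge\tfrac12.\tag{2.12}$$

*Step 3: a gain at each good scale.* Fix tame values of $\gamma^\pm$ and an integer $y\le\gamma^+(m)$. Extend the configuration on $\mathcal L$ to an i.i.d. configuration on $\mathbb Z^2$, to which all events in this step refer.

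A *bypass* is a path that, after its first site, runs through open sites of $\mathcal L$ until it steps onto $\gamma^+$ at a positive time or reaches an open site of $\mathcal L\cap([y,\infty)\times\{m\})$. Define two events:

- $\mathcal N$: no bypass starts on $\gamma^-$, or on level $-k$ to the left of $\gamma^-$;
- $\mathcal N_0$: no bypass starts on $\mathbb Z_-\times\{0\}$.

By switching, $\mathcal N$ is the event $r^\xi<y$, and $\mathcal N_0$ is the event $r^{\mathbb Z_-}<y$. Both are decreasing, and $\mathcal N_0\subset\mathcal N$.

Let $j$ be good for both paths, and write $b=b_j$, $t=t_j$. Consider the corridor and its neighbourhood
$$G_j=\big([-3b,-2b]\times[0,3t]\big)\cup\big([-3b,2b]\times[2t,3t]\big),\qquad U_j=G_j+(-b,b)\times(-t,t).$$
The set $U_j$ lies in $(-4b,4b)\times(-4t,4t)$ and avoids $[-b,b]\times[-t,t]$. So the $U_j$ are disjoint. They avoid level $-k$ and, by goodness, the path $\gamma^-$.

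Let $O_j$ be the event that the first rectangle of $G_j$ is crossed vertically and the second from left to right. Let $B_j$ be the event that $U_j\setminus G_j$ contains no $(b/2,t/2)$-long open path. By Lemma 2.3, both have probability at least $c$.

On $O_j$, an open path leads from $\mathbb Z_-\times\{0\}$ to the right of $\gamma^+$, and it yields a bypass. Thus $\mathcal N_0\subset O_j^c$. On $B_j$, no bypass starting outside $U_j$ can enter $G_j$. Thus $\mathcal N\cap B_j$ does not depend on the sites of $G_j$. For any event $A$ depending only on sites outside $U_j$, Harris' inequality inside $U_j$ gives
$$\mathbb P(\mathcal N\cap A\cap B_j\cap O_j)=\mathbb P(O_j)\,\mathbb P(\mathcal N\cap A\cap B_j)\ge c^2\,\mathbb P(\mathcal N\cap A).$$
We apply this successively to the scales that are good for both paths, of which there are at least $J/2$:
$$\mathbb P(\mathcal N_0)\le\mathbb P\Big(\mathcal N\cap\bigcap_j(B_j\cap O_j)^c\Big)\le(1-c^2)^{J/2}\,\mathbb P(\mathcal N).$$
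Sum over $y\le\gamma^+(m)$ and average over tame $\gamma^\pm$. By (2.11) and (2.12), $g_k\ge\frac14(1-c^2)^{-J/2}\ge cn^\varepsilon$. ∎

### 2.4. Regeneration and proof of Theorem 1.1

From now on $p>p_c$. Let $\mathcal F_k$ be generated by the states and permutations on the levels up to $k$.

Fix a label $z$ and consider the paths that start on its level, at or to the left of $z$. Order them first by starting point, from right to left, and then by the permutation at the site where they separate. Then $\pi^z$ is the first infinite open path. Let $Z_k^z$ be the endpoint of the first path to level $k$ whose sites, except possibly the last, are open. It is $\mathcal F_{k-1}$-measurable.

Call $k$ a *regeneration time* of $z$ if $(Z^z_k,k)\in\mathcal C$. In that case the path just described is an initial piece of $\pi^z$, and the later regeneration times are those of the label $(Z_k^z,k)$. The earlier ones are those $i$ for which the first path to level $i$ is an initial piece of the first path to level $k$. They can therefore be read off from $\mathcal F_{k-1}$.

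Let $S$ be the first common regeneration time, at or after a fixed time $n$, of one or two labels. It follows that, given $S=k$ and $\mathcal F_{k-1}$, the variables from level $k$ onward have the law $\mathbb P_{F'}$ shifted to level $k$, where $F'$ is the set of the sites $(Z_k^z,k)$. This holds under $\mathbb P$, and also under $\mathbb P_F$ when the set of labels is $F$.

Let $\Delta_t$ be the largest distance of a walk from the position of its label up to time $t$.

**Lemma 2.7.** *Take one or two labels on level $0$, and $n\ge5\ell$. Under $\mathbb P$, and under $\mathbb P_F$ if the labels belong to $F$,*
$$\|S-n\|_q\le C_q\ell,\qquad\|\Delta_S\|_q\le C_q\,a\sqrt{n/\ell}\qquad(q\ge1).$$

*Proof.* Start with $k=n$ and let $F'$ be the set of the sites $(Z_k^z,k)$. Let $\zeta$ be the smallest $j\ge1$ such that some site of $F'$ is not connected to level $k+j-1$. If $\zeta=\infty$, then $k$ is a common regeneration time. Otherwise repeat with $k+\zeta$ in place of $k$. Each trial uses fresh levels. Given the past, it succeeds with probability $\theta_{F'}\ge\theta(p)^2$, and Lemma 2.5(b) gives
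$$\mathbb E[\zeta^q;\zeta<\infty]\le C_q\ell^q\theta_{F'}.$$
For integer $q$, let $\mu_q^{(i)}$ be the supremum over all pasts of the $q$-th moment of the time spent in failed trials among the next $i$. Conditioning on the first trial,
$$\mu_q^{(i+1)}\le\sup_{F'}\Big[(1-\theta_{F'})\mu_q^{(i)}+\theta_{F'}\sum_{j=1}^q\tbinom qjC_j\ell^j\mu_{q-j}^{(i)}\Big].$$
Induction on $q$ and $i$ yields $\mu^{(i)}_q\le C_q\ell^q$. Thus $\mathbb E[(S-n)^q\mid\mathcal F_{n-1}]\le C_q\ell^q$.

Let $A\in\mathcal F_{4\ell}$ be the event that each site of $F$ is connected to level $4\ell$. Then $\mathbb P_F\le4\mathbb P(\,\cdot\mid A)$, so the first claim also holds under $\mathbb P_F$.

By (2.10) and Lemma 2.5(a),(c), we have $\|\Delta_{M\ell}\|_q\le C_qMa$ under both laws. Splitting according to the dyadic size of $S$ and using Cauchy–Schwarz gives the second claim for $n=5\ell$.

For general $n$, cut one walk into *blocks*, each ending at its first regeneration time at least $5\ell$ steps after the start of the block. Under $\mathbb P$ and under $\mathbb P(\,\cdot\mid A)$, the blocks after the first are i.i.d. They have the law of the first block under $\widetilde{\mathbb P}$, which is symmetric. The Marcinkiewicz–Zygmund and Doob inequalities give $\|\Delta_n\|_q\le C_qa\sqrt{n/\ell}$ for $q\ge2$. A second dyadic splitting replaces $n$ by $S$. ∎

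*Proof of Theorem 1.1.* Write $X=\pi^{(0,0)}$, $Z=Z^{(0,0)}$ and $\theta=\theta(p)$. Under $\widetilde{\mathbb P}$, the space and time increments between regeneration times are i.i.d. copies of a pair $(Y,T)$ that is symmetric in $Y$. By [4, Remark 1.2 and Lemma 2.5], they have exponential tails and $\sigma^2=\widetilde{\mathbb E}Y^2/\widetilde{\mathbb E}T$.

With $n=5\ell$, Wald's identities and Lemma 2.7 give
$$\sigma^2=\widetilde{\mathbb E}X_S^2/\widetilde{\mathbb E}S\le Ca^2/\ell.\tag{2.13}$$

For the lower bound, let $A_k$ be the event that the origin is connected to level $k-1$, with $A_0$ the sure event. The origin lies in $\mathcal C$ and $k$ is a regeneration time exactly when $A_k$ holds and $(Z_k,k)\in\mathcal C$. The last condition has conditional probability $\theta$ given $\mathcal F_{k-1}$. Hence
$$u(k):=\widetilde{\mathbb P}(k\text{ regenerates})=\mathbb P(A_k),\qquad m(k):=\widetilde{\mathbb E}[X_k^2;k\text{ regenerates}]=\mathbb E[Z_k^2;A_k].$$
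Since $u(k)\to\theta$, the renewal theorem gives $\widetilde{\mathbb E}T=1/\theta$. By symmetry, the cross terms in $X_k^2$ vanish. So $m=u*y*u$ with $y(j)=\widetilde{\mathbb E}[Y^2;T=j]$. By Lemma 2.5(b),
$$\sum_{k\le2\ell+1}m(k)\le\Big(\sum_{k\le2\ell+1}u(k)\Big)^2\,\widetilde{\mathbb E}Y^2\le C(\ell\theta)^2\,\widetilde{\mathbb E}Y^2 .$$

Let $\ell\le k\le2\ell$ and $s=\delta\ell$. Splitting time in half, the origin is connected to $[-w(s),w(s)]\times\{k\}$ with probability at most $\theta_p(\lfloor k/2\rfloor)\,\alpha(s,\lceil k/2\rceil-1)$. For a small fixed $\delta$, this is at most $\theta/2$ by Lemmas 2.4(b) and 2.5(b). Therefore $m(k+1)\ge w(s)^2\theta/2\ge ca^2\theta$, and
$$\sigma^2=\theta\,\widetilde{\mathbb E}Y^2\ge ca^2/\ell .$$
Lemmas 2.3 and 2.4(c) turn $\sigma^2\asymp a^2/\ell$ into the first claim of the theorem. Proposition 2.6 and (2.5) give the second. ∎

### 2.5. Bounds on meeting times

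We now use $\sigma\sqrt t\asymp a\sqrt{t/\ell}$ freely. Two properties hold given $\omega$.

(Q1) The law of $\pi^{(x,t)}$, as a path, is stochastically increasing in $x$. Indeed, the steps are uniform on intervals of the next level of $\mathcal C$, and both endpoints of these intervals increase with the position.

(Q2) At every step, two walks that have not met are at least twice as likely to meet as to exchange their order. Indeed, an exchange leads from $(x,x+1)$ to $(x+1,x)$, and each of the outcomes $(x,x)$ and $(x+1,x+1)$ then has the same probability.

A *local walk* is defined like $\pi^z$, with $\mathcal C^M$ in place of $\mathcal C$. If no successor lies in $\mathcal C^M$, it takes the first successor. Up to time $t$, local walks are $\mathcal F_{t+M\ell}$-measurable.

**Lemma 2.8.** *Let $p$ and $n$ vary with $N=n/\ell\to\infty$, and rescale space by $\sigma\sqrt n$ and time by $n$. Finitely many walks whose rescaled labels converge tend jointly in law to coalescing Brownian motions. For two labels on level $0$ forming the set $F$, this also holds under $\mathbb P_F$.*

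*Proof.* Put $M=N^{1/4}$. By Lemma 2.5(a) and Harris' inequality, $\mathbb P_F$ is within $o(1)$ in total variation of $\mathbb P(\,\cdot\mid F\subset\mathcal C^M)$. In the second case we work under this law, whose conditioning is $\mathcal F_{M\ell}$-measurable.

Lemma 2.7, the identity in (2.13) and Donsker's theorem for triangular arrays, applied to blocks, show that each walk converges to a standard Brownian motion. Let $(B^i)$ be a joint subsequential limit, with natural filtration $(\mathcal G_s)$. A bounded rescaled window is covered by $O(N^{3/2})$ boxes of size $a\times\ell$. So by Lemma 2.5(a) and Harris' inequality, the walks agree with the local walks on bounded rescaled time intervals, with probability tending to one.

Fix $s$ later than the starting time of $B^i$, and put $\mathcal F=\mathcal F_{sn+M\ell}$. The increments of walk $i$ after its first regeneration time beyond $sn+M\ell$ are independent of $\mathcal F$. That time is $sn+o(n)$ in probability. Thus, given $\mathcal F$, the rescaled increments of the $i$-th local walk after time $sn$ are asymptotically Brownian, in probability. In particular, $B^i$ is a $(\mathcal G_s)$-Brownian motion.

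Next, run a local walk from time $sn$ until it has moved by $\delta\sigma\sqrt n$. Besides $\mathcal F$, it uses only variables within distance $\delta\sigma\sqrt n+Ma+1$ of its position at time $sn$, and $Ma=o(\sigma\sqrt n)$. Two such stopped walks that start more than $3\delta\sigma\sqrt n$ apart are therefore conditionally independent given $\mathcal F$. In the limit, on $\{|B_s^i-B_s^j|>3\delta\}$, the stopped increments of $B^i$ and $B^j$ are conditionally independent given $\mathcal G_s$. Letting $s$ and $\delta$ run through the rationals, we see that $\langle B^i,B^j\rangle$ is constant on every interval on which $B^i\ne B^j$.

By (Q2), two walks exchange their order at least $k$ times with probability at most $3^{-k}$. So the continuous martingale $B^i-B^j$ changes sign only finitely often. Being a time-changed Brownian motion, it must remain at zero after its first visit there. By Lévy's characterization, the $B^i$ are independent until they meet and coincide afterwards. ∎

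Let $T_{\rm meet}$ be the meeting time of the walks with labels $(x,0)$ and $(x',0)$, and let $F$ be the set of these labels.

**Lemma 2.9.** *Under $\mathbb P$ and under $\mathbb P_F$, the probability of $T_{\rm meet}>t$ is at most*
$$C\Big(\frac{a+|x-x'|}{\sigma\sqrt t}\Big)^{1/2}.$$

*Proof.* Put $d=|x-x'|/a$.

*Step 1: for $d\le K$, we have $\mathbb P_F(T_{\rm meet}\le C_K\ell)\ge c_K$.* Take $x=0$, $3^j\ge K$ and $t_1=6\cdot9^j\ell$. Let $\xi$ and $\xi'$ be the sets of sites on level $t_1$ to which the two labels are connected. Put
$$A=\{\xi\cap\xi'\cap\mathcal C\ne\emptyset\},\qquad B=\{\xi\cup\xi'\subset[-K'a,K'a]\times\{t_1\}\}.$$
Then $A\subset\{F\subset\mathcal C\}$. By (L1) on $\Lambda^*(3^ja,9^j\ell)$ and Harris' inequality, $\mathbb P_F(A)\ge\frac12$. By Lemma 2.5(c), $\mathbb P_F(B)\ge\frac34$ for a suitable $K'=K'(K)$.

Suppose that $A\cap B$ occurs and $T_{\rm meet}>t_1+\ell$. Follow an infinite open path from $\xi\cap\xi'$. If it shares a site with one of the walks during $(t_1,t_1+\ell]$, follow that walk from the first such site onward. The resulting path is disjoint from one of the two walks on these levels. So above level $t_1$, the event $A$ occurs disjointly from a connection of $[-K'a-1,K'a+1]\times\{t_1+1\}$ to level $t_1+\ell$. This connection has probability at most $1-c_K$ by Lemma 2.3(iii). The BK inequality, applied given $\mathcal F_{t_1}$, yields
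$$\mathbb P(A\cap B,\ T_{\rm meet}\le t_1+\ell)\ge c_K\mathbb P(A\cap B)\ge c_K\theta_F/4 .$$

*Step 2: contraction at large distances.* Let $d'a$ be the distance between the walks at their first common regeneration time after $100(da/\sigma)^2$. We claim that there is $K$ such that $\mathbb E_F\sqrt{d'}\le\frac12\sqrt d$ for all $d\ge K$ and all $p$.

Along any sequence with $d\to\infty$, Lemmas 2.7 and 2.8 show that $d'/d$ is bounded in $L^1$ and converges in law. The limit $D$ is the distance at time $100$ between coalescing Brownian motions started at distance one. Since
$$\mathbb E\sqrt D\le\big(\mathbb ED\cdot\mathbb P(D>0)\big)^{1/2}\le(100\pi)^{-1/4}<\tfrac12,$$
the claim follows.

*Step 3.* Observe the pair at successive common regeneration times. For $d\ge K$ use the step just described. For $0<d<K$, wait for the first common regeneration time after $C_K\ell$. The distances form a Markov chain.

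Let $\Psi(d)=\sqrt d+K''$ for $d>0$, and $\Psi(0)=0$. If $K''$ is large, Steps 1 and 2 and Lemma 2.7 give $\mathbb E_F\Psi(d')\le\Psi(d)-c(1+\sqrt d)$ for all $d>0$. The duration $\tau$ of a step satisfies $\mathbb E_F(\tau/\ell)^{1/4}\le C(1+\sqrt d)$. Summing over the steps and using subadditivity of the fourth root, we get
$$\mathbb E_F(T_{\rm meet}/\ell)^{1/4}\le C(1+\sqrt d).$$
Under $\mathbb P$, first wait for a common regeneration time after $5\ell$ and use Lemma 2.7. Markov's inequality completes the proof. ∎

We also need this estimate simultaneously for all starting points. Put
$$f(b,t)=\max_{x,x'\in[-b,b]}P_\omega\big(\pi^{(x,0)}_t\ne\pi^{(x',0)}_t\big).$$

**Lemma 2.10.** *For every $\eta>0$ there is $A_\eta$ such that $\mathbb Ef(b,t)\le\eta$ whenever $b\ge a$ and $\sigma\sqrt t\ge A_\eta b$.*

*Proof.* Fix $k\ge1$ and $\delta\le\frac14$. Put $b_0=b$, $s_0=0$, and
$$s_{i+1}=s_i+A(b_i/\sigma)^2,\qquad b_{i+1}=A'b_i .$$
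Consider the event that the walks with labels $(\pm b_i,s_i)$ coincide at time $s_{i+1}$ and lie in $[-b_{i+1},b_{i+1}]$. Call round $i$ *good* if this event has $P_\omega$-probability at least $1-\delta$. By Lemmas 2.7 and 2.9, we can choose $A$ and then $A'$ so that each round is good with probability at least $1-\delta$.

In a good round, take two walks with labels in $[-b_i,b_i]\times\{s_i\}$. By (Q1), each ends outside $[-b_{i+1},b_{i+1}]$ with $P_\omega$-probability at most $2\delta$. Also by (Q1), the distribution functions of their final positions differ by at most $\delta$. Comparing both positions with a median shows that independent copies end in weakly reversed order with probability at least $\frac18$. By (Q2), the two walks meet during the round with probability at least $\frac1{12}$.

The Markov property under $P_\omega$ now gives $\mathbb Ef(b,s_k)\le(11/12)^k+5k\delta$. Choose $k$ and then $\delta$. ∎

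### 2.6. Proof of Theorem 1.2

#### 2.6.1. Convergence criteria

By [18, Theorem 1.4 and Lemma 6.1], random elements $\mathcal X_n$ of $\mathcal H$ converge to the Brownian web if the following four conditions hold.

$(I_1)$ One can select a path of $\mathcal X_n$ for each $y\in\mathbb R^2$ so that, for finitely many $y$ in a countable dense set, the selected paths converge jointly to coalescing standard Brownian motions started from these points.

$(T_1)$ For $u>0$, let $P_n(t)$ be the supremum, over $(x_0,t_0)$ in a bounded set, of the probability that a path touches both $[x_0-u,x_0+u]\times[t_0,t_0+t]$ and a vertical side of $[x_0-20u,x_0+20u]\times[t_0,t_0+2t]$. Then $t^{-1}\limsup_nP_n(t)\to0$ as $t\downarrow0$.

$(B_1')$ For $\beta>0$, let $P'_n(\epsilon)$ be the supremum, over $t>\beta$ and all $(x_0,t_0)$, of the probability that the paths touching $[x_0-\epsilon,x_0+\epsilon]\times\{t_0\}$ occupy more than one point at time $t_0+t$. Then $\limsup_nP_n'(\epsilon)\to0$ as $\epsilon\downarrow0$.

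$(E_1')$ Every subsequential limit of the set of paths starting at or before $t_0$ occupies, in expectation, at most $(x_2-x_1)/\sqrt{\pi t}$ points of $(x_1,x_2)\times\{t_0+t\}$.

Assume $n/L(p_n)\to\infty$, which means $n/\ell\to\infty$, and take $\mathcal X_n=\Gamma_{\sigma\sqrt n,n}$. Condition $(I_1)$ is Lemma 2.8.

#### 2.6.2. Condition $(E_1')$

Call a site *occupied* if it lies on a walk started on level $0$. Let $\varrho(t)$ be the probability that a given site on level $t$ is occupied. This function is non-increasing. We bound it by an iteration of the kind used by Bramson and Griffeath [7].

**Lemma 2.11.** *For $t\ge\ell$ we have $\varrho(t)\le C/(\sigma\sqrt t)$. If $t/\ell\to\infty$, then $\limsup\sigma\sqrt{\pi t}\,\varrho(t)\le1$.*

*Proof.* Let $\nu_t(b)$ be the number of occupied sites in $[-b,b]\times\{t\}$. Distinct occupied sites are endpoints of disjoint open paths. By the BK inequality and Lemma 2.3(iii), $\mathbb P(\nu_t(a)\ge k)\le(1-c)^k$ for $t\ge\ell$. Hence $\|\nu_t(Ma)\|_2\le CM$ for $M\ge1$, and $\varrho(t)\le C/a$.

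*Step 1: decoupling.* Let $b=Ma$ with $M$ large, and let $M\ell\le t\le M^3\ell$. Let $g\in[0,1]$ depend only on the levels from $t$ onward. We claim that
$$\mathbb E[\nu_t(b)g]\le2(2b+1)\varrho(t/2)\,\mathbb Eg+C/M.\tag{2.14}$$

Put $M'=\lceil\sqrt M\rceil$ and $s=t-M'\ell-1\ge t/2$. Consider the local walks with parameter $M'$ started from the sites of $\mathcal C^{M'}$ in $[-M^4a,M^4a]\times\{0\}$. Let $\hat\nu$ be the number of sites of $[-2b,2b]\times\{s\}$ that they visit. This number is independent of $g$.

By (2.10) and Lemma 2.5(a), the following hold outside an event of probability at most $CM^{-4}$:

- $\mathcal C^{M'}=\mathcal C$ on $[-3M^4a,3M^4a]\times[0,t]$;
- the strips $\pm[2b,M^4a]$ and $\pm[M^4a,2M^4a]$ are not crossed in either direction during $[0,t]$;
- the strips $\pm[b,2b]$ are not crossed in either direction during $[s,t]$.

In that case $\nu_t(b)\le\nu_s(2b)=\hat\nu$. The second moment bound now gives
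$$\mathbb E[\nu_t(b)g]\le\mathbb E[\hat\nu\wedge M^3]\,\mathbb Eg+C/M,\qquad\mathbb E[\hat\nu\wedge M^3]\le\mathbb E\nu_s(2b)+C/M.$$
This proves (2.14).

*Step 2: iteration.* Partition level $t$ into translates of $[-b,b]$, and take the walks whose labels are the centres. An occupied site on level $t+t'$ lies either on one of these walks or on a walk that has not merged with the central walk of its interval. We bound the density of the first kind by counting neighbouring central walks that have not met. For the second kind we use the Markov property under $P_\omega$ and (2.14), with $g$ the shift of $f(b,t')$. The result is
$$\varrho(t+t')\le\frac{\mathbb P\big(\pi^{(0,0)}_{t'}\ne\pi^{(2b+1,0)}_{t'}\big)+C/M}{2b+1}+2\varrho(t/2)\,\mathbb Ef(b,t').\tag{2.15}$$

Take $t'=t$ and $b=\sigma\sqrt t/A_{1/8}$, with $t/\ell$ large. Then $G(t)=\sigma\sqrt t\,\varrho(t)$ satisfies $G(2t)\le C+\frac12G(t/2)$. Since $G\le C$ on $[\ell,C\ell]$, the first claim follows.

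For the second claim, let $n/\ell\to\infty$ and use (2.15) with $t=\epsilon n$, $t'=(1-\epsilon)n$ and $b=\delta\sigma\sqrt n$. Look at the two walks in the numerator at their first common regeneration time after $(1-2\epsilon)n$. By Lemmas 2.7 and 2.8, their rescaled distance converges in law to a variable that is nonzero with probability at most $2\delta/\sqrt{\pi(1-2\epsilon)}$. By Lemma 2.9, walks at distance $o(\sigma\sqrt n)$ meet within a further $\epsilon n/2$ steps with probability tending to one. Therefore
$$\limsup\sigma\sqrt n\,\varrho(n)\le\frac1{\sqrt{\pi(1-2\epsilon)}}+\frac C{\sqrt\epsilon}\limsup\mathbb Ef\big(\delta\sigma\sqrt n,(1-\epsilon)n\big).$$
Let $\delta\downarrow0$, using Lemma 2.10, and then $\epsilon\downarrow0$. ∎

The number of points occupied in an open interval is lower semicontinuous under convergence of the sets of paths in $(E_1')$. So $(E_1')$ follows from Lemma 2.11 and Fatou's lemma.

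#### 2.6.3. Condition $(T_1)$

**Lemma 2.12.** *Let $t\ge\ell$ and $b=\lambda\sigma\sqrt t$ with $\lambda\ge1$. The probability that some walk visits $[-b,b]\times[0,t]$ and moves by more than $b$ during the next $t$ steps is at most $C\lambda^{-7}$.*

*Proof.* We may assume that $\lambda$ is large. Put $m_j=2^j\ell$ for $0\le j\le J$, where $m_J\le t<2m_J$, and put $b_j=2^{-(J-j)/4}b/10$. Divide each level $im_j$ into intervals of length $\sigma\sqrt{m_j}$, called $j$-cells. A $j$-cell is *bad* if some walk of age at least $m_j$ passes through it and moves by more than $b_j$ during the next $3m_j$ steps.

Let $\nu$ be the number of sites of the cell that lie on walks of that age. Then $\mathbb E\nu\le C$ by Lemma 2.11. Let $g$ be the largest $P_\omega$-probability of such a move from a backbone site of the cell. By (Q1) we may compare with the walks labelled by the endpoints of the cell. Lemma 2.7 with $q=16$ then gives $\mathbb Eg\le C(\lambda2^{(J-j)/4})^{-16}$. So the cell is bad with probability at most
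$$\mathbb E\min(1,\nu g)\le(\mathbb E\nu\,\mathbb Eg)^{1/2}\le C\lambda^{-8}2^{-2(J-j)} .$$
At most $C\lambda2^{3(J-j)/2}$ $j$-cells meet $[-2b,2b]\times[0,3t]$. Hence, with probability at least $1-C\lambda^{-7}$, none of these cells is bad for any $j$. By (2.7) and a union bound, we may also assume that no open path starting in this box moves by $b_0$ within $2\ell$ steps.

Now follow a walk from its visit at time $s$. The last property controls it during $[s,s+2\ell]$. During $[s+2m_j,s+4m_j]$ it is controlled by the $j$-cell that it passes at a time in $[s+m_j,s+2m_j]$. Its total displacement is at most $b_0+\sum_jb_j<b$. ∎

Apply Lemma 2.12, with $b=u\sigma\sqrt n$ and time $2tn+2$, to a bounded number of translates. This gives $\limsup_nP_n(t)\le C(\sqrt t/u)^7$, and $(T_1)$ follows.

#### 2.6.4. Condition $(B_1')$

Let $b=\epsilon\sigma\sqrt n$ and $t=\epsilon^2n$, with $\epsilon^2<\beta/4$. By translation invariance it suffices to consider the walks through $[-b-1,b+1]\times\{0\}$. By Lemma 2.12, they all lie in $[-2Kb,2Kb]$ at time $t$, except with probability $CK^{-7}$. By Lemma 2.11, $\mathbb E\nu_t(2Kb)\le CK$. As in the previous proof, the probability that they do not all merge within a further $\beta n/2$ steps is at most
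$$CK^{-7}+\big(CK\,\mathbb Ef(2Kb,\beta n/2)\big)^{1/2}.$$
Let $n\to\infty$, then $\epsilon\downarrow0$ using Lemma 2.10, and then $K\to\infty$. This proves $(B_1')$, and with it part (a) of Theorem 1.2.

#### 2.6.5. The converse

Suppose that $n\le K\ell(p_n)$ along a subsequence. Passing to a further subsequence, $b_n/w(n)$ either tends to infinity or stays bounded.

In the first case, $H_{p_n}(b_n,n)\to0$ by (2.7). But with positive probability, the Brownian web contains a path that passes from $\{x<1\}$ to $\{x>2\}$ at times in $(0,1)$.

In the second case, Lemma 2.3(iii) shows that $[-b_n,b_n]\times[0,n]$ contains no site of $\mathcal C$ with probability bounded away from zero. But the Brownian web almost surely has a path through $(-\frac12,\frac12)\times(\frac14,\frac34)$.

Both properties of the Brownian web define open subsets of $\mathcal H$. By the portmanteau theorem, $\Gamma_{b_n,n}$ cannot converge to it. This proves part (b). ∎

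## 3. Outlook

The question in [4] is posed in every dimension, and we have answered it only for $d=1$. The proof relies on the ordering of paths. Scaling theory predicts that $\sigma^2(p)$ also diverges for $d=2,3$, where we have no argument. Even for $d=1$, the exponent $\varepsilon$ comes from crossing estimates and is not explicit.

Theorem 1.2 concerns the averaged law. A version for a fixed cluster that is uniform in $p$ would require, in addition, that two independent walks on the same cluster separate on the scale of the correlation length. Finally, it remains open to identify the genealogy when $n/L(p_n)$ stays bounded. By Theorem 1.2(b), it is not a Brownian web.

## Appendix A. Proof of Lemma 2.2

The plan, and the reflection argument in Step 2, follow [8]. We write $x\succeq y$ if $x\ge\varphi(y)$ for a universal increasing homeomorphism $\varphi$ of $[0,1]$. By Harris' inequality, the probability of a bounded intersection of increasing events is $\succeq$ the smallest of their probabilities. Likewise, the largest of their probabilities is $\succeq$ the probability of their union.

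Let $t\ge300$, $n=\lfloor t/300\rfloor$ and $u\ge1$. We first show that
$$\max\{H(18u,n),V(20u,3n)\}\succeq e(100u,t),\tag{A.1}$$
$$h(100u,t)\succeq\min\{H(16u,n),V(20u,3n)\}.\tag{A.2}$$

*Step 1: proof of (A.1).* Consider a vertical crossing of $[0,m+2d]\times[0,3n]$. In each of the three slabs of height $n$, it crosses $[d,m+d]$ horizontally, or stays in $[0,m+d]$, or stays in $[d,m+2d]$. If it never does the first, it follows one of eight patterns. If a pattern and its mirror image both occur, the minimum of the two paths stays in $[0,m+d]$. Hence
$$\max\{H(m,n),V(m+d,3n)\}\succeq V(m+2d,3n).$$
Seven applications with $m=18u$ show that the left side of (A.1) is $\succeq V(200u,3n)$.

Now take a long path in $[0,200u]\times[0,2t]$. If it lasts at least $4n$ steps, it crosses some box $[0,200u]\times[in,(i+3)n]$ vertically. Otherwise it has width at least $20u$ in some slab $[in,(i+1)n]$, and it crosses some box $[ju,(j+18)u]\times[in,(i+1)n]$ horizontally. There are boundedly many such boxes, so (A.1) follows.

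*Step 2: proof of (A.2).* Let $G$ be the event that an open path from $\{0\}\times[0,n]$ to level $2n$ has position at least $11u$ at time $n$.

Suppose that $[0,16u]\times[0,n]$ is crossed from left to right. Among the crossings that end earliest, take those that start earliest, and let $\chi$ be the rightmost of these. Say that $\chi$ is defined on $[s,s']$. Let $W$ consist of all sites above level $s'$, together with the sites $(x,k)$ with $s\le k\le s'$ and $x\notin[\chi(k),32u-\chi(k)]$. Taking its maximum with $\chi$ turns any competing crossing into one that avoids $W$. So the value of $\chi$ carries no information about $W$. Note that $W$ is symmetric about $x=16u$.

In an independent configuration, with probability $\succeq V(20u,2n)$ there is a vertical crossing $\beta$ of $[u,21u]\times[0,2n]$ with $\beta(n)\ge11u$. It is outside $W$ at time $s$. By switching, its final portion in $W$ begins at a successor of a site of $\chi$ or of the mirror image of $\chi$. In the first case, attaching this portion to $\chi$ gives a path as in $G$. In the second case the mirrored portion does so, because $32u-\beta(n)\ge11u$. By the symmetry of $W$,
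$$\mathbb P(G)\succeq\min\{H(16u,n),V(20u,2n)\}.$$

Let $G'$ be the image of $G$ under the half-turn about $(11u,n)$. Suppose that both events occur, with paths $\beta$ and $\beta'$. Then $\beta'$ runs from level $0$ to $\{22u\}\times[n,2n]$, and $\beta'(n)\le\beta(n)$. If $\beta'\le0$ at the time when $\beta$ starts, then $\beta'$ crosses $[0,22u]$. Otherwise we can switch from $\beta$ to $\beta'$. Thus $H(22u,2n)\ge\mathbb P(G)^2$.

Finally, apply (2.2) with $m=20u$, $d=2u$, $t'=2n$ and $s=n$. This bounds $V(20u,1800n)$ and $H(300u,280n)$ from below and proves (A.2).

*Step 3: choice of the width.* There is $\eta>0$ such that $e_p(m,t)\ge\eta$ for all $m,t\ge1$ and $p\ge p_c$. Indeed, an infinite open path produces an infinite chain of overlapping grid translates of $[0,2m]\times[0,2t]$, each containing a long open path. These events are finitely dependent, so a Peierls argument excludes such a chain when $e_p(m,t)$ is small. The case $p=p_c$ follows by continuity.

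Let $t<\ell(p)$, so that $h_p(m,t)<1-\eta_0$ for all $m$. Put $f(v)=H(17v,n)$ and $g(v)=V(20v,3n)$. By (A.1) and (A.2),
$$\max\{f(v),g(v)\}\ge c,\qquad\min\{f(v),g(v)\}\le1-c\qquad(v\ge1).$$
Let $u\ge1$ be minimal with $g(u)\ge f(u)$. Then $g(u)\ge c$ and $f(u)\le1-c$. For fixed $v$, we have $g(v)\to0$ as $t\to\infty$, uniformly in $p\le p_0$. So $u\ge18$ once $t\ge t_0$. Minimality of $u$ gives $f(u-1)\ge c$ and $g(u-1)\le1-c$.

Since $16u\le17(u-1)$, inequality (A.2) yields $h_p(100u,t)\ge c$. Since $18(u-1)\ge17u$, inequality (A.1) yields $e_p(100(u-1),t)\le1-c$. Covering by translates then gives $e_p(100u,t)\le1-c$. So $w_p(t)=100u$ has the required properties. ∎
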